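\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\BM}{{\sf BM}}
\newcommand{\GS}{{\sf GS}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\GCH}{{\sf GCH}}

\title{Box Powers of Baire Spaces and Multiboard Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galvin and Scheepers conjectured that the nonempty player wins the Banach--Mazur game on every space whose box powers are all Baire, and that every Gale--Stewart game is determined when played on enough boards. They derived the consistency of both conjectures from a proper class of measurable cardinals. We prove that both are independent of \ZFC, using no large cardinals. They hold in an Easton extension, with the least number of factors and boards that \ZFC\ allows. They fail in the constructible universe, and after a Cohen real is added to any model.\footnote{{\bf Key words and phrases:} Baire space, box product, infinite game, Easton forcing, Cohen real.}
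\end{abstract}

A space is \emph{Baire} when countably many dense open subsets of it always have dense intersection. In the \emph{Banach--Mazur game} $\BM(X)$, White and Black take turns, White first, choosing the terms of a sequence $B_0\supseteq B_1\supseteq\cdots$ of nonempty open subsets of $X$. Black wins exactly when $\bigcap_{n<\omega}B_n\neq\emptyset$. The Baire spaces are those on which White lacks a winning strategy. A winning strategy for Black gives much more:

\begin{theorem}[White \cite{White}]\label{white}
Suppose that Black has a winning strategy in $\BM(X)$. Then every box power of $X$ is Baire, and so is the product of $X$ with any Baire space.
\end{theorem}

Galvin and Scheepers \cite{GS} conjectured that, conversely, Black has a winning strategy whenever all box powers of $X$ are Baire. They deduced this from a second conjecture, on the determinacy of Gale--Stewart games played on many boards at once. Building on work of Baumgartner and Laver, they showed that both conjectures are consistent if a proper class of measurable cardinals is, and they asked whether either is provable in \ZFC. Their argument passes through a cut-and-choose game of Ulam. By a result of Gray and Solovay reported in \cite{GS}, that route cannot avoid the strength of a measurable cardinal.

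For an infinite cardinal $\lambda$, let $\lambda^*$ be the least uncountable regular cardinal which is at least $\lambda$. Thus $\lambda^*=\lambda$ if $\lambda$ is regular and uncountable, and $\lambda^*=\lambda^+$ otherwise. Here is our main result.

\begin{theorem}\label{main}
If \ZFC\ is consistent, then it is consistent with each of the following.
\begin{enumerate}
\item[(a)] \GCH\ holds, and for every infinite $\lambda$: each Gale--Stewart game with moves in $\lambda$ is determined on $\lambda^*$ boards, and Black has a winning strategy on each space of $\pi$-weight at most $\lambda$ whose $\lambda^*$-th box power is Baire.
\item[(b)] Some Gale--Stewart game with moves in $\{0,1\}$ is undetermined on every number of boards, and there is a subspace of the Cantor set on which Black has no winning strategy although all its box powers are Baire.
\end{enumerate}
Moreover, \ZFC\ proves that for no infinite $\lambda$ can $\lambda^*$ be replaced by a smaller cardinal in either assertion of (a).
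\end{theorem}

For comparison, \cite{GS} obtains $\aleph_2$ boards for $\lambda=\aleph_0$ from one measurable cardinal, and $\lambda^{++}$ boards for a proper class of regular $\lambda$ from a proper class of them.

Section 1 states the conjectures and collects some tools. Section 2 proves the lower bound $\lambda^*$ (Theorem \ref{lower}), and Section 3 gives a model in which it is attained everywhere (Theorem \ref{easton}). Section 4 shows that one Cohen real makes (b) true (Theorems \ref{cohenB} and \ref{cohenD}). Together these results prove Theorem \ref{main}. In Section 5 we refute the conjectures in the constructible universe. Section 6 answers another question of \cite{GS} by an example in \ZFC, and Section 7 lists what remains open.

We work in \ZFC\ unless more is stated. Spaces are nonempty, and a power $X^\kappa$ of a space always has the box topology. A set of sequences ${}^\omega\Sigma$ has its usual metrizable topology, with $\Sigma$ discrete.

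\section{The conjectures and spaces of sequences}

Let $\lambda\ge2$ and $\kappa\ge1$ be cardinals and let $A\subseteq{}^\omega\lambda$. In inning $n<\omega$ of the game $\GS_\lambda(A,\kappa)$, player ONE picks a function $f_{2n}:\kappa\to\lambda$ and then TWO picks a function $f_{2n+1}:\kappa\to\lambda$. The elements of $\kappa$ are called \emph{boards}. ONE wins if $(f_n(\alpha):n<\omega)\in A$ for at least one board $\alpha$, and TWO wins otherwise. For $\kappa=1$ this is the ordinary Gale--Stewart game $\GS_\lambda(A)$. The \emph{$\pi$-weight} of a space is the least size of a family of nonempty open sets such that every nonempty open set includes one of them. We keep the notation of \cite{GS}:
\begin{quote}
${\sf B}(\lambda,\kappa)$: Black has a winning strategy in $\BM(X)$ whenever $X$ has $\pi$-weight at most $\lambda$ and $X^\kappa$ is Baire.

${\sf D}(\lambda,\kappa)$: All the games $\GS_\lambda(A,\kappa)$, $A\subseteq{}^\omega\lambda$, are determined.
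\end{quote}

\begin{conjecture}[\cite{GS}]\label{c1}
Every $\lambda$ satisfies ${\sf B}(\lambda,\kappa)$ for some $\kappa$.
\end{conjecture}

\begin{conjecture}[\cite{GS}]\label{c2}
Every $\lambda\ge 2$ satisfies ${\sf D}(\lambda,\kappa)$ for some $\kappa$.
\end{conjecture}

\begin{theorem}[{\cite[Section 1]{GS}}]\label{DB}
If ${\sf D}(\lambda,\kappa)$ holds, then so does ${\sf B}(\lambda,\kappa)$.
\end{theorem}

\begin{lemma}\label{mono}
TWO has a winning strategy in $\GS_\lambda(A,\kappa)$ if, and only if, TWO has one in $\GS_\lambda(A)$. If $2\le\lambda'\le\lambda$ and $\kappa\le\kappa'$, then ${\sf D}(\lambda,\kappa)$ implies ${\sf D}(\lambda',\kappa')$, and ${\sf B}(\lambda,\kappa)$ implies ${\sf B}(\lambda',\kappa')$.
\end{lemma}
\begin{proof}
TWO can use a one-board strategy on all boards. Conversely, given a strategy for $\kappa$ boards, TWO can imagine that ONE makes the same move on all of them, and follow the replies on board $0$. Since ONE may ignore extra boards, it follows that ${\sf D}(\lambda,\kappa)$ implies ${\sf D}(\lambda,\kappa')$. A game with moves in $\lambda'$ is equivalent to the game with moves in $\lambda$ in which any move outside $\lambda'$ is read as $0$. Finally, $X^\kappa$ is a continuous open image of $X^{\kappa'}$, and such images of Baire spaces are Baire.
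\end{proof}

All our spaces will be subspaces of some ${}^\omega\Sigma$. For $s\in{}^{<\omega}\Sigma$, let $[s]$ be the set of infinite sequences extending $s$. Given $\kappa$, let $Q$ be the set of functions $p:\kappa\to{}^{<\omega}\Sigma$, and write $p\sqsubseteq q$ when $p(\alpha)\subseteq q(\alpha)$ for all $\alpha$. The boxes $[p]=\prod_{\alpha<\kappa}[p(\alpha)]$ form a base for $({}^\omega\Sigma)^\kappa$. A set $D\subseteq Q$ is \emph{dense} if each $p\in Q$ has an extension in $D$. Call $X\subseteq{}^\omega\Sigma$ \emph{$\kappa$-thick} if, for every $p\in Q$ and all dense $D_0,D_1,\ldots\subseteq Q$, there is a chain $p\sqsubseteq p_0\sqsubseteq p_1\sqsubseteq\cdots$ with $p_n\in D_n$ such that $\bigcap_n[p_n]$ meets $X^\kappa$.

\begin{lemma}\label{thick}
If $X$ is $\kappa$-thick, then $X$ is dense in ${}^\omega\Sigma$ and $X^\kappa$ is Baire.
\end{lemma}
\begin{proof}
Taking $D_n=Q$ shows that $X^\kappa$ meets every $[p]$, so $X$ is dense. If the sets $U_n$ are dense and open in $X^\kappa$, then the sets $D_n=\{q:[q]\cap X^\kappa\subseteq U_n\}$ are dense in $Q$. By thickness, $\bigcap_nU_n$ meets every $[p]$.
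\end{proof}

The next lemma is standard.

\begin{lemma}\label{black}
Let $X$ be dense in ${}^\omega\Sigma$, and suppose that Black has a winning strategy in $\BM(X)$. Then there is a function $\sigma$, assigning to each tuple $(s_0,\dots,s_n)$ from ${}^{<\omega}\Sigma$ a proper extension of $s_n$, such that $\bigcup_ns_n\in X$ whenever
\[
s_0\subseteq\sigma(s_0)\subseteq s_1\subseteq\sigma(s_0,s_1)\subseteq\cdots.
\]
If $\Sigma=2$, then $X$ is comeager.
\end{lemma}
\begin{proof}
Let $B$ be the reply of Black's strategy to the moves $[s_0]\cap X,\dots,[s_n]\cap X$. Take for $\sigma(s_0,\dots,s_n)$ a proper extension $t$ of $s_n$ with $[t]\cap X\subseteq B$. (On tuples that do not give legal moves, define $\sigma$ arbitrarily.) The resulting play has nonempty intersection, whose only possible element is $\bigcup_ns_n$. The last assertion is the Banach--Mazur theorem \cite[Theorem 8.33]{Kechris}.
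\end{proof}

\section{A lower bound for the number of boards}

We use two known theorems. The first is a special case of Zsilinszky's partial answer to a question on box products, whose study in this context was proposed by Fleissner \cite{Fleissner}.

\begin{theorem}[Zsilinszky \cite{Z}]\label{zs}
The box product of countably many second countable Baire spaces is Baire.
\end{theorem}

\begin{theorem}[Foreman and Magidor {\cite[Theorem 7]{FM}}]\label{fm}
Let $(\lambda_i:i<\mu)$ be an increasing sequence of uncountable regular cardinals with supremum $\lambda$. Let each $T_i\subseteq\lambda_i$ be a stationary set of ordinals of cofinality $\omega$. Given countably many finitary functions on $\lambda$, there is a countable $N\subseteq\lambda$, closed under them, with $0\in N$ and $\sup(N\cap\lambda_i)\in T_i$ for all $i\in N\cap\mu$.
\end{theorem}

For $\mu=1$ this is a familiar property of stationary sets. The spaces below are a variation on those of Fleissner and Kunen \cite{FK}.

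\begin{theorem}\label{lower}
If $\lambda$ is infinite and $1\le\kappa<\lambda^*$, then ${\sf B}(\lambda,\kappa)$ and ${\sf D}(\lambda,\kappa)$ are false.
\end{theorem}
\begin{proof}
By Theorem \ref{DB} it is enough to refute ${\sf B}(\lambda,\kappa)$. If $\lambda=\aleph_0$, then $\kappa$ is countable. A Bernstein subset of ${}^\omega2$ is dense, Baire and not comeager, so Theorem \ref{zs} and Lemma \ref{black} apply.

Let $\lambda$ be uncountable. We fix cardinals $\mu<\nu$, an increasing sequence $(\lambda_i:i<\mu)$ of uncountable regular cardinals above $\nu$ with supremum $\lambda$, and a partition of $\kappa$ into possibly empty sets $K_i$ $(i<\mu)$ with $|K_i|<\lambda_i$.
\begin{itemize}
\item If $\lambda$ is regular, then $\kappa<\lambda$. Put $\mu=1$, $\nu=2$, $\lambda_0=\lambda$ and $K_0=\kappa$.
\item If $\lambda$ is singular, then $\kappa\le\lambda$. Put $\mu=\operatorname{cf}\lambda$ and $\nu=\mu^+$. Take cardinals $\rho_i\ge\nu$ $(i<\mu)$ increasing to $\lambda$, and put $\lambda_i=\rho_i^+$ and $K_i=(\kappa\cap\rho_i)\setminus\bigcup_{j<i}\rho_j$.
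\end{itemize}
For each $i$ choose pairwise disjoint stationary sets $T_{i,\xi}\subseteq\lambda_i$ $(\xi<\nu)$ of ordinals of cofinality $\omega$.

Let $\Sigma=\{(i,\beta):i<\mu,\ \beta<\lambda_i\}$. Say that $x\in{}^\omega\Sigma$ \emph{mentions} $i$ if some $(i,\beta)$ occurs in $x$, and then put $h_i(x)=\sup\{\beta:(i,\beta)\text{ occurs in }x\}$. For $\xi<\nu$ define
\[
X_\xi=\{x\in{}^\omega\Sigma: x\text{ mentions some $i$ with }h_i(x)\notin T_{i,\xi}\}.
\]
Each $X_\xi$ has weight at most $\lambda$.

\medskip\noindent\underline{Claim 1.} Some $X_\xi$ is $\kappa$-thick.

\smallskip
Otherwise, for each $\xi<\nu$ fix $p^\xi$ and $(D^\xi_n:n<\omega)$ witnessing that $X_\xi$ is not. We build chains for all $\xi$ simultaneously. Begin with extensions $p^\xi_0\in D^\xi_0$ of $p^\xi$. Given the $p^\xi_n$, choose for each $i$ an ordinal $\delta_{i,n}<\lambda_i$ above every $\beta$ such that $(i,\beta)$ occurs in $p^\xi_n(\alpha)$ for some $\xi<\nu$ and $\alpha\in K_i$. This is possible because there are fewer than $\lambda_i$ such $\beta$. For all $i$ and all $\alpha\in K_i$, append $(i,\delta_{i,n})$ to $p^\xi_n(\alpha)$. Then extend the result to some $p^\xi_{n+1}\in D^\xi_{n+1}$.

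Put $x^\xi(\alpha)=\bigcup_np^\xi_n(\alpha)$ and $\delta_i=\sup_n\delta_{i,n}$. If $\alpha\in K_i$, then $x^\xi(\alpha)$ mentions $i$ and $h_i(x^\xi(\alpha))=\delta_i$, whatever $\xi$ is. Each $\delta_i$ lies in $T_{i,\xi}$ for at most one $\xi$. As $\mu<\nu$, there is a $\xi$ with $\delta_i\notin T_{i,\xi}$ for all $i$. Then $x^\xi\in(X_\xi)^\kappa\cap\bigcap_n[p^\xi_n]$, a contradiction.

\medskip
Fix $\xi$ as in Claim 1. By Lemma \ref{thick}, $X_\xi$ is dense and $(X_\xi)^\kappa$ is Baire.

\medskip\noindent\underline{Claim 2.} Black has no winning strategy in $\BM(X_\xi)$.

\smallskip
Otherwise take $\sigma$ from Lemma \ref{black}. The ordinals occurring in $\sigma(s_0,\dots,s_n)$ are obtained from those occurring in $s_0,\dots,s_n$ by countably many finitary functions on $\lambda$. Apply Theorem \ref{fm} to these functions and the sets $T_{i,\xi}$ to get $N$. The countable set $\Sigma_N=\Sigma\cap(N\times N)$ is nonempty, and $\sigma$ takes tuples from ${}^{<\omega}\Sigma_N$ into ${}^{<\omega}\Sigma_N$. So we can choose $s_0,s_1,\ldots$ as in Lemma \ref{black} such that $x=\bigcup_ns_n$ has range exactly $\Sigma_N$. If $x$ mentions $i$, then $i\in N$ and $h_i(x)=\sup(N\cap\lambda_i)\in T_{i,\xi}$. Hence $x\notin X_\xi$, contrary to the choice of $\sigma$.
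\end{proof}

\section{The conjectures without large cardinals}

In the model of this section, ONE wins by playing at each turn a function that is generic over everything played so far. As in Laver's argument in \cite{GS}, countable closure of a forcing notion supplies the board on which ONE wins, but no ideal is involved.

Assume \GCH\ in $V$. For each uncountable regular $\lambda$, let $\mathbb P_\lambda$ be the set of partial functions from $\lambda^+\times\lambda\times\lambda$ to $2$ of size less than $\lambda$, ordered by reverse inclusion. This is the usual forcing for adding $\lambda^+$ Cohen subsets of $\lambda$. Let $\mathbb P$ be the Easton product of the $\mathbb P_\lambda$, and let $G$ be $\mathbb P$-generic over $V$. We use these standard properties of Easton's model (\cite{Easton}; see \cite[Chapter 15]{Jech}).
\begin{enumerate}
\item[(E1)] $V[G]$ satisfies $\ZFC+\GCH$ and has the same cardinals and cofinalities as $V$.
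\item[(E2)] For uncountable regular $\lambda$, the initial part $\mathbb P^{<\lambda}\times\mathbb P_\lambda$ of $\mathbb P$ has the $\lambda^+$-chain condition. Every subset of $\lambda$ in $V[G]$ lies in the corresponding extension $V[G^{<\lambda}][G_\lambda]$.
\item[(E3)] Every $\omega$-sequence of ordinals in $V[G]$ lies in $V$, since $\mathbb P$ is countably closed.
\end{enumerate}
By (E3), if $V\subseteq W\subseteq V[G]$ is an intermediate generic extension, then $W$ contains every $\omega$-sequence of its elements that lies in $V[G]$.

\begin{theorem}\label{easton}
In $V[G]$, ${\sf D}(\lambda,\lambda)$ holds for every uncountable regular $\lambda$.
\end{theorem}
\begin{proof}
For $p\in\mathbb P_\lambda$ and $\xi<\lambda^+$, let $p\rest\xi$ be the restriction of $p$ to $\xi\times\lambda\times\lambda$, and put
\[
W_\xi=V[G^{<\lambda}][\{p\rest\xi:p\in G_\lambda\}].
\]
By (E2), each subset of $\lambda$ in $V[G]$ has a $\mathbb P^{<\lambda}\times\mathbb P_\lambda$-name involving at most $\lambda$ conditions, so it lies in some $W_\xi$. The same is then true of each function from $\lambda$ to $\lambda$. It is also true of each subset of ${}^\omega\lambda$, because ${}^\omega\lambda$ is the same set in $V$ and in $V[G]$ and has size $\lambda$ in $V$. For $\xi<\lambda^+$ define $g_\xi:\lambda\to\lambda$ by
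\[
g_\xi(\alpha)=\min\bigl\{\beta:\bigl(\textstyle\bigcup G_\lambda\bigr)(\xi,\alpha,\beta)=1\bigr\}.
\]

Work in $V[G]$, and let $A\subseteq{}^\omega\lambda$ be such that TWO has no winning strategy in $\GS_\lambda(A)$. By Lemma \ref{mono} it suffices to find a winning strategy for ONE in $\GS_\lambda(A,\lambda)$. Let $\xi_0$ be least with $A\in W_{\xi_0}$. In inning $n$, ONE plays $g_{\xi_n}$. When TWO answers with $h_n$, let $\xi_{n+1}$ be the least $\xi>\xi_n$ with $h_n\in W_\xi$.

Fix a play $(g_{\xi_0},h_0,g_{\xi_1},h_1,\ldots)$ according to this strategy, and put
\[
W=W_{\xi_0},\qquad R=\{p\in\mathbb P_\lambda:p\rest\xi_0=\emptyset\},\qquad R_n=\{p\rest\xi_{n+1}:p\in R\}.
\]
Here $\mathbb P_\lambda$ is still the poset defined in $V$. By the product lemma, $H=G_\lambda\cap R$ is $R$-generic over $W$, and $W_{\xi_{n+1}}=W[H\cap R_n]$. Choose an $R_n$-name $\dot h_n\in W$ for $h_n$ which is forced to be a function from $\lambda$ to $\lambda$. By (E3), the sequence $((\xi_n,\dot h_n):n<\omega)$ belongs to $W$.

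In $W$, say that $q\in R$ \emph{writes $z\in{}^\omega\lambda$ on board $\alpha$} if for every $n$:
\begin{enumerate}
\item[(i)] $q(\xi_n,\alpha,z(2n))=1$, and $q(\xi_n,\alpha,\beta)=0$ for all $\beta<z(2n)$;
\item[(ii)] $q\rest\xi_{n+1}\forces_{R_n}\dot h_n(\alpha)=z(2n+1)$.
\end{enumerate}
If such a $q$ is in $H$, then $z$ is the sequence played on board $\alpha$. Let $E\in W$ be the set of conditions that write some member of $A$ on some board. Since $H$ is generic over $W$, the following claim shows that ONE wins the play.

\medskip\noindent\underline{Claim.} $E$ is dense in $R$.

\smallskip
Let $p\in R$. As $|p|<\lambda$, there is an $\alpha<\lambda$ which is not the middle coordinate of any triple in the domain of $p$. Working in $W$, we define conditions $p_s\in R$ for $s\in{}^{<\omega}\lambda$, and ordinals $\sigma(s)<\lambda$ for $s\neq\emptyset$. We maintain that, for $s$ of length $n$,
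\[
p_s\supseteq p\qquad\text{and}\qquad p_s\setminus(p_s\rest\xi_n)=p\setminus(p\rest\xi_n).\tag{$*$}
\]
Put $p_\emptyset=p$. Suppose that $s$ has length $n$, that $p_s$ is defined, and that $a<\lambda$. By $(*)$ and the choice of $\alpha$, no triple $(\xi_n,\alpha,\beta)$ is in the domain of $p_s$. Hence
\[
p'=p_s\cup\{((\xi_n,\alpha,\beta),0):\beta<a\}\cup\{((\xi_n,\alpha,a),1)\}
\]
is a condition. Choose $r\in R_n$ extending $p'\rest\xi_{n+1}$ and deciding $\dot h_n(\alpha)$. Let $\sigma(s^\frown a)$ be the value decided, and let $p_{s^\frown a}=p'\cup r$. Then $(*)$ holds for $s^\frown a$.

Regard $\sigma$ as a strategy for TWO in the one-board game $\GS_\lambda(A)$. It is not a winning strategy in $V[G]$, so some $\sigma$-play $z$ belongs to $A$. The conditions $p_{(z(0),z(2),\dots,z(2n))}$, $n<\omega$, increase under inclusion, and by (E3) their sequence is in $V$. Since $\lambda$ is regular and uncountable, their union is a condition $q\in R$. This $q$ extends $p$ and writes $z$ on board $\alpha$.
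\end{proof}

\begin{corollary}\label{exact}
In $V[G]$, for every infinite $\lambda$ and every $\kappa\ge1$,
\[
{\sf D}(\lambda,\kappa)\iff{\sf B}(\lambda,\kappa)\iff\kappa\ge\lambda^*.
\]
In particular, Conjectures \ref{c1} and \ref{c2} hold in $V[G]$.
\end{corollary}
\begin{proof}
The implications from left to right are Theorems \ref{DB} and \ref{lower}. If $\kappa\ge\lambda^*$, then ${\sf D}(\lambda,\kappa)$ follows from ${\sf D}(\lambda^*,\lambda^*)$ by Lemma \ref{mono}. That lemma also takes care of finite $\lambda$.
\end{proof}

\section{One Cohen real}

Now let $V$ be any model of \ZFC, and let $c\in{}^\omega2$ be generic over $V$ for Cohen forcing ${}^{<\omega}2$. Fix in $V$ an enumeration $(r_n:n<\omega)$ of the conditions. Throughout this section,
\[
T=V\cap{}^\omega2.
\]
The counterexamples both rest on the fact that a counterplay can be prepared in $V$ from a name for the opponent's strategy.

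We need the multiboard form ${\sf G}^*(S,\kappa)$ of a game of Davis \cite{Davis}, considered in \cite[Section 6]{GS}. Here $S\subseteq{}^\omega2$. In each inning ONE puts a finite, possibly empty, binary string on each of $\kappa$ boards, and then TWO puts a single bit on each board. ONE wins if, on some board, the concatenation of all the moves is in $S$. Davis showed that on one board ONE has a winning strategy exactly when $S$ contains a nonempty perfect set, and TWO has one exactly when $S$ is countable.

\begin{lemma}\label{davis}
In $V[c]$, ONE has no winning strategy in ${\sf G}^*(T,\kappa)$ for any $\kappa\ge1$. In particular, $T$ contains no nonempty perfect set.
\end{lemma}
\begin{proof}
Let $\dot\tau$ be a name which is forced to be a strategy for ONE. In $V$ we recursively define names $\dot e_n$ for TWO's moves, each forced to be a function from $\kappa$ to $2$. Given $\dot e_0,\dots,\dot e_{n-1}$, let $\dot s_{n,\alpha}$ name the concatenation of all moves on board $\alpha$ up to and including the move of $\dot\tau$ in inning $n$. For each $\alpha$ choose a condition $r_{n,\alpha}\supseteq r_n$ and a string $s_{n,\alpha}$ with $r_{n,\alpha}\forces\dot s_{n,\alpha}=\check s_{n,\alpha}$. Let $\dot e_n$ name the function $\alpha\mapsto c(|r_{n,\alpha}|)$.

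Let $\dot x_\alpha$ name the resulting sequence on board $\alpha$. For each $b<2$,
\[
r_{n,\alpha}{}^\frown b\forces\dot x_\alpha(|s_{n,\alpha}|)=b.
\]
So no condition $r_n$ forces $\dot x_\alpha$ to equal a particular element of $V$. Thus it is forced that $\dot x_\alpha\notin T$ for all $\alpha$, and that TWO wins this play.
\end{proof}

The last assertion of the lemma is also a special case of a theorem of Groszek and Slaman \cite{GrS}.

\begin{theorem}\label{cohenB}
In $V[c]$, every box power of $X={}^\omega2\setminus V$ is Baire, but Black has no winning strategy in $\BM(X)$. Hence ${\sf B}(\aleph_0,\kappa)$ fails for every $\kappa$.
\end{theorem}
\begin{proof}
Let $\kappa\ge1$, $p\in Q$ and dense sets $D_n\subseteq Q$ be given in $V[c]$. A position in ${\sf G}^*(T,\kappa)$ determines an element of $Q$, by concatenating on each board. Let ONE move in inning $n$ so that this element becomes some $p_n\in D_n$, with $p\sqsubseteq p_0$. By Lemma \ref{davis}, TWO wins a play against this strategy. The outcome of that play is a point of $X^\kappa\cap\bigcap_n[p_n]$. So $X$ is $\kappa$-thick, and by Lemma \ref{thick} it is dense and $X^\kappa$ is Baire.

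By Lemma \ref{black} it remains to recall the classical fact that $T$ is not meager in $V[c]$. Let $\dot U_m$ $(m<\omega)$ be names for dense open sets. By successive finite extensions, build in $V$ an $x\in{}^\omega2$ such that for all $n,m$ there are $s\subseteq x$ and $r\supseteq r_n$ with $r\forces[s]\subseteq\dot U_m$. Then $x$ is forced to lie in every $\dot U_m$.
\end{proof}

\begin{theorem}\label{cohenD}
In $V[c]$ there is a set $A\subseteq{}^\omega2$ such that $\GS_2(A,\kappa)$ is undetermined for every $\kappa\ge1$.
\end{theorem}
\begin{proof}
Fix in $V$ a bijection $(m,k)\mapsto\langle m,k\rangle$ from $\omega\times\omega$ onto $\omega$ with $m\le\langle m,k\rangle$. For $y\in{}^\omega2$ define $y^c\in{}^\omega2$ by
\[
y^c(m)=1\iff\exists k\,\bigl(r_k\subseteq c\text{ and }y(\langle m,k\rangle)=1\bigr).
\]
Declare the play $(x(0),y(0),x(1),y(1),\ldots)$ a win for TWO if $y\in T$ and $x=y^c$, and let $A$ consist of all other plays. In effect, TWO must play a ground model name for ONE's sequence.

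A winning strategy for TWO on one board would give a continuous map $x\mapsto y$ from ${}^\omega2$ into $T$. It would be one-to-one, as $x=y^c$, so its range would be a perfect subset of $T$. This contradicts Lemma \ref{davis}. By Lemma \ref{mono}, TWO has no winning strategy on any number of boards.

Now let $\tau$ be a strategy for ONE on $\kappa$ boards, viewed as a function of TWO's earlier moves, and let $\dot\tau$ be a name for it. In $V$, define $g_n:\kappa\to2$ by recursion on $n=\langle m,k\rangle$:
\[
g_n(\alpha)=1\iff r_k\forces\dot\tau(\check g_0,\dots,\check g_{m-1})(\check\alpha)=1.
\]
The recursion is legitimate because $m\le n$. In $V[c]$, let TWO play $g_0,g_1,\ldots$ against $\tau$. On board $\alpha$, TWO's sequence $y=(g_n(\alpha):n<\omega)$ is in $V$. ONE's move there in inning $m$ is $1$ exactly when some $r_k\subseteq c$ forces this, that is, exactly when $y^c(m)=1$. So TWO wins on every board.
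\end{proof}

Cohen forcing preserves measurable cardinals \cite{LS}, and likewise the other standard large cardinals. Since $V$ was arbitrary, we have:

\begin{corollary}
No consistent extension of \ZFC\ that is preserved by adding a Cohen real implies Conjecture \ref{c1} or Conjecture \ref{c2}. In particular, a proper class of measurable cardinals, if consistent, implies neither.
\end{corollary}

\section{The constructible universe}

It is noted in \cite{GS} that Conjecture \ref{c1} and Theorem \ref{white} together imply the following statement: if all box powers of $Y$ are Baire, then the product of $Y$ with any Baire space is Baire. By Corollary \ref{exact} this statement is consistent with \ZFC. We show that it fails in $L$, even when both factors have all their box powers Baire. The spaces are of the kind studied in \cite{FK}, and the use of definable hulls is modelled on Jensen's proof of $\diamondsuit^+$ (see \cite{Devlin}).

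\begin{theorem}\label{L}
Assume $V=L$. There are subspaces $Y_0,Y_1$ of ${}^\omega\omega_1$, all of whose box powers are Baire, such that $Y_0\times Y_1$ is not Baire. Consequently ${\sf B}(\aleph_1,\kappa)$ fails for every $\kappa$, and both conjectures are false.
\end{theorem}
\begin{proof}
Let $\varphi_0$ be the sentence ``there is a largest cardinal, and it is a successor cardinal'', and let $\varphi_1$ be its negation. Each $\varphi_e$ holds in $L_\theta$ for arbitrarily large regular $\theta$. Call $\beta$ \emph{good of type $e$} if $L_\beta$ satisfies ${\sf ZF}$ without the power set axiom, ``$\omega_1$ exists'' and $\varphi_e$, and there is one parameter in $L_\beta$ from which all its elements are definable in $L_\beta$. Put
\[
S_e=\{\omega_1^{L_\beta}:\beta\text{ is good of type }e\},\qquad Y_e=\{y\in{}^\omega\omega_1:\sup_ny(n)\in S_e\}.
\]
If $\beta<\beta'$ are good, then $L_{\beta'}$ contains the satisfaction relation of $L_\beta$. So $L_\beta$ is countable in $L_{\beta'}$, and $\omega_1^{L_\beta}<\omega_1^{L_{\beta'}}$. No ordinal has both types, and therefore $S_0\cap S_1=\emptyset$.

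\medskip\noindent\underline{Claim.} Each $Y_e$ is $\kappa$-thick for every $\kappa\ge1$.

\smallskip
Given $p\in Q$ and dense sets $D_n\subseteq Q$, put $a=(\kappa,Q,p,(D_n:n<\omega))$. Choose a regular $\theta>\omega_1$ such that $a\in L_\theta$ and $L_\theta$ satisfies $\varphi_e$. Let $N$ be the set of elements definable in $L_\theta$ from $a$. For $\alpha<\kappa$, let $M_\alpha$ be the set of those definable from $(a,\alpha)$. These are countable elementary submodels of $L_\theta$. By condensation, $M_\alpha$ collapses to some $L_\beta$. This $\beta$ is good of type $e$, so the limit ordinal $\delta_\alpha=M_\alpha\cap\omega_1=\omega_1^{L_\beta}$ is in $S_e$.

Let $(g_n:n<\omega)$ list the functions from $\kappa$ to $\omega_1$ that belong to $N$. Then $\delta_\alpha=\{g_n(\alpha):n<\omega\}$. Indeed, each $g_n(\alpha)$ is in $M_\alpha$. Conversely, suppose $\psi(v,a,\alpha)$ defines $\gamma<\omega_1$ in $L_\theta$. Map each $\alpha'<\kappa$ to the least countable ordinal satisfying $\psi(v,a,\alpha')$ in $L_\theta$, or to $0$ if there is none. This function lies in $N$ and takes $\alpha$ to $\gamma$.

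Starting from $p$, at step $n$ append $g_n(\alpha)$ to coordinate $\alpha$ for every $\alpha$, and extend the result to some $p_n\in D_n$. By elementarity each $p_n$ can be chosen in $N$. Then $p_n(\alpha)\in M_\alpha$, so the range of $\bigcup_np_n(\alpha)$ is exactly $\delta_\alpha$. Hence $\bigcup_np_n(\alpha)\in Y_e$ for every $\alpha$, which proves the claim.

\medskip
By Lemma \ref{thick}, both $Y_e$ are dense and all their box powers are Baire. For $n<\omega$, the set
\[
U_n=\{(y,y')\in Y_0\times Y_1:\exists m\,(y(n)<y'(m)\text{ and }y'(n)<y(m))\}
\]
is dense and open in $Y_0\times Y_1$. A pair in $\bigcap_nU_n$ would have $\sup_ny(n)=\sup_ny'(n)\in S_0\cap S_1$, so the intersection is empty. Thus $Y_0\times Y_1$ is not Baire. By Theorem \ref{white}, Black has no winning strategy in $\BM(Y_0)$. Conjecture \ref{c2} then fails by Theorem \ref{DB}.
\end{proof}

\section{An example of a multiboard game}

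Galvin and Scheepers also asked whether a game with moves in $\omega$ can be undetermined on $\aleph_0$ boards and determined on $2^{\aleph_0}$ boards. The answer is yes in \ZFC, and $\aleph_1$ boards are enough. Like the examples in \cite[Section 6]{GS}, ours is built by diagonalization.

\begin{theorem}\label{example}
There is a set $A\subseteq{}^\omega\omega$ such that $\GS_\omega(A,\aleph_0)$ is undetermined, while ONE has a winning strategy in $\GS_\omega(A,\aleph_1)$.
\end{theorem}
\begin{proof}
The \emph{record} of a one-board play $(a_0,b_0,a_1,b_1,\ldots)$ is the quadruple $(b_0,a_1,x,y)$, where $x(n)=a_{n+2}$ and $y(n)=b_{n+1}$. There are $2^{\aleph_0}$ sequences $((e_k,u_k):k<\omega)$ with $e_k\in\omega$ and $u_k:{}^\omega\omega\to{}^\omega\omega$ continuous. List them as $((e_{\xi,k},u_{\xi,k}):k<\omega)$ for $\xi<2^{\aleph_0}$. Recursively choose
\[
y_\xi\in{}^\omega\omega\setminus\{u_{\eta,k}(y_\eta):\eta<\xi,\ k<\omega\}.
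\]
Let $A$ be the set of plays whose record is not in
\[
Z=\{(k,e_{\xi,k},u_{\xi,k}(y_\xi),y_\xi):\xi<2^{\aleph_0},\ k<\omega\}.
\]

Consider a strategy for ONE on $\aleph_0$ boards. Given $y\in{}^\omega\omega$, let TWO open with $k$ on board $k$, and play $y(n)$ on all boards in inning $n+1$. The record on board $k$ has the form $(k,e_k,u_k(y),y)$, where $e_k$ does not depend on $y$ and $u_k$ is continuous. If $\xi$ is the index of this sequence, then TWO wins on all boards by taking $y=y_\xi$. So ONE has no winning strategy on $\aleph_0$ boards.

On $\aleph_1$ boards, TWO must open with the same number $k$ on two different boards. In inning $1$, ONE plays $0$ on the first of them and $1$ on the second. From then on, ONE repeats on each of the two TWO's latest move on the other. The records are $(k,0,y',y)$ and $(k,1,y,y')$ for some $y,y'$. Suppose both are in $Z$, with indices $\xi$ and $\eta$ respectively. Then $\xi\ne\eta$, since $e_{\xi,k}\neq e_{\eta,k}$. Also
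\[
y_\xi=y=u_{\eta,k}(y_\eta)\qquad\text{and}\qquad y_\eta=y'=u_{\xi,k}(y_\xi),
\]
which contradicts the choice made at stage $\max\{\xi,\eta\}$. So ONE wins on $\aleph_1$ boards. By Lemma \ref{mono}, TWO has no winning strategy on any number of boards.
\end{proof}

\section{Open problems}

Section 7 of \cite{GS} poses six questions. The first two ask whether the conjectures are theorems of \ZFC, and Theorem \ref{main} shows that they are not. The fifth is answered by Theorem \ref{example}. The third asks whether ${\sf D}(\aleph_0,2^{\aleph_0})$ fails, and the sixth whether ${\sf D}(\lambda,\kappa)$ requires $\kappa\ge(2^\lambda)^+$. Both are independent of \ZFC. In the model of Section 3, ${\sf D}(\aleph_0,2^{\aleph_0})$ holds, while in the model of Section 4, ${\sf D}(\lambda,\kappa)$ fails for all $\lambda\ge2$ and all $\kappa$.

We have not answered the fourth question, which asks for which sets $S$ player ONE wins ${\sf G}^*(S,\kappa)$ when $1<\kappa\le2^{\aleph_0}$. For $\kappa=2^{\aleph_0}$ the answer depends on the model. In the model of Section 3 these are exactly the uncountable sets, by Corollary \ref{exact} and Davis's theorem. In $V[c]$ the uncountable set $T$ is not among them, by Lemma \ref{davis}.

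In each model considered here the two conjectures have the same truth value.

\begin{question}
Does Conjecture \ref{c1} imply Conjecture \ref{c2}?
\end{question}

Section 4 does not apply to axioms that a Cohen real destroys.

\begin{question}
Does Martin's Maximum imply either conjecture?
\end{question}

\end{document}
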